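\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,a4wide,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}

\title{Beyond the Markov staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all rational homology ellipsoids $E_{p,q}(\alpha,\beta)$ with $p\ge2$
which embed symplectically into the complex projective plane. Adaloglou, Brendel,
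Evans, Hauber and Schlenk found an infinite staircase in a bounded range of
$(\alpha,\beta)$. We show that each end of this staircase is followed by three,
four, five or six further steps, which we list, and that away from these steps
volume is the only obstruction. In particular we find the exact threshold for full
fillings for each $(p,q)$. The supremum of these thresholds is
$(1455+27\sqrt5)/398=3.8074\ldots$
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The embedding problem for pin-ellipsoids}

Let $1\le q\le p$ be coprime. The \emph{pin-ellipsoid} $E_{p,q}(\alpha,\beta)$ is
the almost toric domain over the triangle with vertices $0$, $\alpha(p^2,pq-1)$ and
$\beta(0,1)$, with one node in the direction $(p,q)$. The two edges through $0$ form
the toric boundary, and the third side is called the \emph{girdle}. Give the lines
in $\CP^2$ area $1$. This paper answers the following question: what is the set
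\[
\cA_{p,q}=\{(\alpha,\beta) : E_{p,q}(\alpha,\beta)\text{ embeds symplectically into }\CP^2\}\,?
\]
As usual, embeddings are defined on a slightly larger domain, so $\cA_{p,q}$ is
open. It lies below the volume curve $p^2\alpha\beta=1$, and exchanging $\alpha$ and
$\beta$ turns it into $\cA_{p,p-q}$.

For $p=1$ the domains are ordinary ellipsoids. McDuff and Schlenk \cite{MS} showed
that the answer consists of the Fibonacci staircase, nine exceptional steps, and the
volume constraint. From now on $p\ge2$. By Evans and Smith \cite{ES}, $\cA_{p,q}$ is
non-empty exactly when there is a Markov triple $(p,m_0,m_1)$, that is
$p^2+m_0^2+m_1^2=3pm_0m_1$, with $q\equiv3m_0m_1^{-1}\bmod p$. Put
$m_{i+2}=3pm_{i+1}-m_i$ and $\sigma_p=\frac12(3+\sqrt{9-4/p^2})$. The Staircase
Theorem of Adaloglou, Brendel, Evans, Hauber and Schlenk
\cite[Theorem 1.5.2]{ABEHS} says that
\begin{equation}\label{eq:stair}
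\cA_{p,q}\cap(0,\sigma_p)^2=\bigcup_{i\in\ZZ}
\Big(0,\frac{m_{i+1}}{pm_i}\Big)\times\Big(0,\frac{m_i}{pm_{i+1}}\Big).
\end{equation}
They leave open what happens outside this square, and ask whether very eccentric
pin-ellipsoids fill $\CP^2$ \cite[Remark 1.5.3(d), Question 1.5.4]{ABEHS}. For
$p=2$, the question whether there are exceptional steps is raised again in
\cite{AH}.

\subsection{The exceptional steps}

\begin{notation}\label{not:main}
By mutating, choose a Markov triple $(p,b,c)$ with $b,c<p$ and
$q\equiv3bc^{-1}\bmod p$. Define $r\in\{0,\dots,c-1\}$ by $br\equiv-3p\bmod c$, and
set
\[
\theta=\frac rc,\qquad N=\theta+\frac{3p}{bc}.
\]
To a pair $(\alpha,\beta)$ we attach the numbers
\[
x=\frac{\alpha+\beta}{p^2\beta}-N-\frac{3c}{pb},\qquad
f=\frac{bc}{p^3\beta}-\frac{c^2}{p^2},\qquad \eps=f-1,\qquad h=N\eps .
\]
We write $[y,\mu]$ for the inequality
\[
\min\{x,y\}<h+\mu f
\]
and call $y$ its \emph{centre}. Two further inequalities, with centres $3$ and
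$\frac14$, are
\begin{align}
\min\{x,2\}+8\min\{x,3\}&<57f-51,\tag{$*$}\\
\min\{x,1\}+16\min\{x,\tfrac14\}&<18h-\tfrac{27}2f+9.\tag{$**$}
\end{align}
Multiplied by $\beta$, all of these become piecewise linear in $(\alpha,\beta)$.
\end{notation}

\begin{theorem}[Embedding Theorem]\label{thm:main}
Let $\alpha\ge\sigma_p$. Then $E_{p,q}(\alpha,\beta)$ embeds symplectically into
$\CP^2$ if and only if $p^2\alpha\beta<1$ and the inequalities in the relevant row
of the following table hold. None of them can be omitted.
\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|l}
Type & & Inequalities\\\hline
{\rm I} & $c=1$, $p=2$ & $[2,0]$, $(*)$, $[4,1]$\\
{\rm I} & $c=1$, $p>2$ & $[2,0]$, $[3,\frac34]$, $[4,1]$\\
{\rm II} & $c=2$ & $[0,-\frac12]$, $(**)$, $[\frac12,-\frac14]$, $[1,0]$,
 $[\frac32,\frac14]$, $[2,\frac12]$\\
{\rm III} & $c\ge5$, $\theta<\frac12$ & $[0,-\theta]$, $[1,0]$, $[2,1-\theta]$,
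 $[3,1]$, $[5,2]$,\\
 & & and also $[\theta,-1/c^2]$ if $\theta\in\{\frac15,\frac2{13}\}$\\
{\rm IV} & $c\ge5$, $\theta>\frac12$ & $[0,-\theta]$, $[1,0]$, $[2,1-\theta]$,
 $[4,2-\theta]$
\end{tabular}
\end{center}
\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(a)] The theorem for $(p,p-q)$ covers the range $\beta\ge\sigma_p$. Together
with \eqref{eq:stair}, this determines $\cA_{p,q}$ completely.
\item[(b)] Each inequality cuts one step out of the volume curve, and these steps
are pairwise disjoint. In every row the first inequality reads
$\min\{\alpha+\beta,\,p(10p-q)\beta\}<3$. So the boundary of $\cA_{p,q}$ leaves the
accumulation point along the line $\alpha+\beta=3$. It has no vertical segment
there, a possibility left open in \cite[Remark 1.5.3(d)]{ABEHS}.
\end{itemize}
\end{remarks}

\begin{example}\label{ex:small}
For $p=2$ we have $b=c=1$, and the inequalities are
\[
\min\{\alpha+\beta,38\beta\}<3,\quad
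\min\{9\alpha,8\alpha+37\beta,365\beta\}<\tfrac{57}2,\quad
\min\{\alpha+2\beta,47\beta\}<\tfrac72.
\]
For $(p,q)=(5,1)$ we have $(b,c)=(2,1)$, and they are
\[
\min\{\alpha+\beta,245\beta\}<3,\quad
\min\{4\alpha+7\beta,1083\beta\}<\tfrac{66}5,\quad
\min\{\alpha+2\beta,296\beta\}<\tfrac{17}5.
\]
The other end of this staircase is governed by $(5,4)$. It is of type II and is
followed by six steps.
\end{example}

\subsection{Full fillings}

A point $(\alpha,\beta)$ of the volume curve gives a \emph{full filling} if
$(t\alpha,t\beta)\in\cA_{p,q}$ for all $0<t<1$. Let $\tau$ be the golden ratio. The
next theorem answers \cite[Question 1.5.4]{ABEHS} with sharp constants.

\begin{theorem}[Full Filling Theorem]\label{thm:full}
Let $[y,\mu]$ be the inequality with the largest centre in the row of $(p,q)$. The
least $\alpha_{p,q}$ such that all points of the volume curve with
$\alpha\ge\alpha_{p,q}$ give full fillings is
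\[
\alpha_{p,q}=3-\frac b{pc}+\frac p{bc}\cdot\frac{y-\mu}{N+\mu}.
\]
Moreover
$\displaystyle\sup_{p,q}\alpha_{p,q}=3+\frac9{11+\tau^{-4}}=\frac{1455+27\sqrt5}{398}$.
\end{theorem}

\subsection{Idea of proof}

We build on the pavilion blow-up and the Isotopy Theorem of \cite{ABEHS}. As in
McDuff's work on ellipsoids \cite{McD}, inflation shows that all obstructions other
than volume come from exceptional spheres. The ruling found in \cite{ABEHS} lets us
write the symplectic class in terms of three weight expansions, those of $\theta$,
$N$ and $x$.

At a given point of the volume curve, at most one exceptional sphere which meets the
blow-up locus non-negatively can be obstructive. This is the analogue of the
uniqueness of supraminimal curves in \cite{DHKRS}; Evans \cite{Ev} used those curves
to recover the exceptional steps for $p=1$. So once the spheres in our list have
been found, it remains to exclude others in the gaps between their steps. For this
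we use the error estimate and the notion of centre from \cite{MS}. What allows us to
treat all Markov numbers at once is the inequality in Lemma~\ref{lem:ruling}(d). It
does not depend on the degree of the sphere, and it can be tested on the first few
weights of $\theta$ and $N$. The numerical estimates can all be checked by hand.

\subsection{Outline of the paper}

Section~\ref{sec:notation} collects the arithmetic. Section~\ref{sec:pav} reduces
the embedding problem to exceptional classes and produces the classes behind the
table. Section~\ref{sec:ruled} proves the estimates associated with a ruling.
Section~\ref{sec:proof} shows that the list is complete and proves both theorems.

\section{Notation and definitions}\label{sec:notation}

\subsection{The numbers $\theta$ and $N$}

The members of a Markov triple are pairwise coprime and prime to $3$. Hence $\theta$
and $N$ have denominators exactly $c$ and $b$. Put $\theta^\pm=\theta\pm c^{-2}$ and
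$N^+=N+b^{-2}$. Let $y_0$ be the first centre in the row: $y_0=2$ in type I and
$y_0=0$ otherwise. Note that $\tau^{-4}=0.14589\ldots$

\begin{lemma}\label{lem:arith}
We have $6\le N-\theta<9$ and $N+y_0+\frac{3c}{pb}=10-\frac qp$. According to the
type:
\begin{itemize}
\item[\rm I.] $\theta=0$. Either $(b,N)=(1,6)$, or $b\ge2$ and $7.5\le N<7.855$.
\item[\rm II.] $\theta=\frac12$. Either $(b,N)=(1,8)$, or $b\ge5$ and
$9.2\le N<N^+<9.243$.
\item[\rm III.] $\tau^{-4}<\theta^-<\theta^+<0.243$. Either $(b,N)=(1,8)$ and
$(1+\theta)^2=9\theta^-$, or $b\ge5$ and $N>9.1$. If $\theta>\frac15$ then
$N\ge9.2$.
\item[\rm IV.] $0.757<\theta^-<\theta^+<1-\tau^{-4}$, $b\ge2$ and $N\ge9.5$.
\end{itemize}
Finally, if $\frac{r'}{c'}\in\{\frac15,\frac45,\frac2{13},\frac5{34}\}$ differs from
$\theta$, then $|\theta-\frac{r'}{c'}|>1/c'^2$.
\end{lemma}

\begin{proof}
We use an affine copy of the familiar tree of slopes of exceptional bundles on the
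plane \cite{DLP}. Say that an interval $[\phi_b,\phi_c]$ has label $(b,c)$ if
$b\phi_b,c\phi_c\in\ZZ$ and its length is $3p'/(bc)$, where $p'=3bc-p<p$ are the two
numbers completing $b,c$ to a Markov triple. Since $pp'=b^2+c^2$, we can split it at
\[
\phi_p=\phi_b+\frac{3c}{bp}=\phi_c-\frac{3b}{cp}.
\]
Then $p\phi_p\in\frac1b\ZZ\cap\frac1c\ZZ=\ZZ$, so the two pieces have labels $(b,p)$
and $(p,c)$. Starting from $[-1,2]$ with label $(1,1)$ we obtain all labels. The
construction is symmetric about the first splitting point $\frac12$, and
$\frac15,\frac45,\frac2{13},\frac5{34}$ are splitting points.

Surround each endpoint $\phi_n$ by the closed window of radius $n^{-2}$. The windows
at the two ends of an interval are separated by a gap of length
\[
\frac{3p'}{bc}-\frac1{b^2}-\frac1{c^2}=\Big(\frac{p'}{bc}\Big)^2,
\]
so all windows are pairwise disjoint. If $b=1$, the Markov equation gives
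$p'/c>\tau^{-2}$, so the gap exceeds $\tau^{-4}$. If $c=2$, it gives
$p'/b>3-2\sqrt2$, so the gap exceeds $0.007$. The windows of $-1$ and $\frac12$ are
$[-2,0]$ and $[\frac14,\frac34]$. Thus every window between them lies in
$(\tau^{-4},0.243)$.

As $\phi_c-\phi_b=9-3p/(bc)$, we have $(\theta,N)=(\phi_c-y_0,\,9+\phi_b-y_0)$. Also
$p\phi_p\equiv3cb^{-1}\equiv-q\bmod p$, so $\phi_p=1-q/p$. In type III with $b=1$ we
have $1+\theta=3p'/c$ and $\theta^-=(p'/c)^2$. All the claims follow.
\end{proof}

\subsection{Weight expansions}

Fractions $P/Q$ are always in lowest terms. For $y=P/Q>0$, the \emph{weight
expansion} $W(y)=(w_1\ge w_2\ge\cdots)$ lists the sides of the squares obtained by
repeatedly cutting a largest square off a $1\times y$ rectangle. Its last entry is
$1/Q$, and
\[
\sum w_j^2=y,\qquad\sum w_j=1+y-1/Q,
\]
see \cite{MS}. Let $W^+(y)$ be $W(y)$ followed by one more entry $1/Q$. We let
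$W(0)$ be empty and $W^+(0)=(1)$. The sums of squares of $W^+(\theta)$ and $W^+(N)$
are $\theta^+$ and $N^+$.

\subsection{The volume curve}

Let $b'=3pc-b$, so that $bb'=p^2+c^2$. From the definitions,
\begin{equation}\label{eq:coords}
p^2\beta f=c\Big(\frac bp-c\beta\Big),\qquad
p^2\beta\eps=b\Big(\frac cp-b'\beta\Big),\qquad
\frac\alpha\beta=p^2(N+x)+\frac{b'}b .
\end{equation}
Since $2fh-f^2\theta^+-\eps^2N^+=\frac{b'}b(f/c)^2-(\eps/b)^2-N$, substitution gives
\begin{align}
(p^2\beta)^2\,(2fh-f^2\theta^+-\eps^2N^+-x)&=1-p^2\alpha\beta,\label{eq:vol}\\
p^2\beta\,(h-\theta f-x)&=3-\alpha-\beta.\label{eq:per}
\end{align}
Let $\cV$ be the part $\alpha>\sigma_p$ of the volume curve. On $\cV$ we have
$\alpha+\beta>3$, and $\eps>0$ because $b'/(pc)<\sigma_p$. Both $\eps$ and
$x=y_0+\alpha^2-10+q/p+1/p^2$ increase with $\alpha$. Moreover $x>-2$ on $\cV$, and
$x$ takes every value $\ge y_0$.

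Put $a=\eps/f$, $z=N+x$, $z^+=N^++x$ and $\gamma=h-\theta f$. On $\cV$,
Equation \eqref{eq:vol} takes the equivalent forms
\begin{gather}
2za-z^+a^2=x+\theta^+,\qquad z(1-a)^2=N-\theta^+-a^2/b^2,\label{eq:a}\\
(h-x)+f\gamma=\nu,\qquad\text{where }\nu=f^2/c^2+\eps^2/b^2.\label{eq:nu}
\end{gather}
Here $a$ is the smaller root of the quadratic equation \eqref{eq:a}, because $a<1$
and $1$ lies between the roots. Consequently
\begin{equation}\label{eq:alow}
a\ge1-\sqrt{\frac U{U+\theta^++x}}\qquad\text{if $x\ge0$ and }U\ge N-\theta^+.
\end{equation}
We may always take $U=9$. We may take $U=6.855$ in type I and $U=8.5$ in type II.

\section{Pavilion blow-ups and exceptional classes}\label{sec:pav}

We identify homology and cohomology by Poincar\'e duality. An \emph{exceptional
class} is the class of a symplectic $-1$-sphere. Recall that the set of exceptional
classes is invariant under deformation and under Cremona reflections, that distinct
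exceptional classes intersect non-negatively, and that each is represented by a
stable $J$-sphere for every tame $J$; see \cite{McDSal,MS}. We also use the
following results.

\begin{itemize}
\item[(T1)] \cite[Theorem 1.4.1]{ABEHS} Two symplectic embeddings of a pin-ellipsoid
into $\CP^2$ differ by a Hamiltonian diffeomorphism.
\item[(T2)] \cite{Liu,OO,Tau} A closed symplectic $4$-manifold with $b_2=1$ and
$c_1\cdot[\omega]>0$ is $\CP^2$ with a multiple of the Fubini--Study form.
\item[(T3)] \cite[Lemma 2.6, Corollary 2.7]{DLW}, see also \cite{MO}. Let
$(Y,\omega)$ be closed with $b^+=1$, and let $C_i$ be a chain of embedded spheres,
holomorphic for a compatible almost complex structure. Let $A$ be a rational class
with $A^2>0$ which is positive on $[\omega]$, on the $C_i$ and on all exceptional
classes. For all sufficiently large and divisible $n$, one can deform $\omega$ to a
form in the class $[\omega]+nA$ for which the $C_i$ remain symplectic and intersect
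positively.
\end{itemize}

\subsection{A toric model}

Let $e_\alpha=(b^2N-1,b^2)$ and $e_\beta=(c^2\theta+1,c^2)$. These vectors are
primitive, and $e_\alpha\wedge e_\beta=p^2$. Modulo $p^2$, therefore, $e_\alpha$ is
a multiple of $e_\beta$, and the factor is $b^2c^{-2}\equiv pq-1$. So we may take
the base of $E_{p,q}(\alpha,\beta)$ to be the triangle with vertices
$0,\alpha e_\alpha,\beta e_\beta$.

Put $n_c=(c,-r)$ and $n_b=(-b,bN)$. The dual cone of the vertex $0$ is spanned by
$\rho_0=cn_c+(0,-1)$ and $\rho_{m+1}=bn_b+(0,-1)$. It contains
$n_c,(1,0),(0,1),n_b$ in anticlockwise order. Define a map $\Phi$ on this cone by
\[
\Phi(\rho)=\begin{cases}
\rho-(\rho\wedge n_c)\,n_c&\text{between $\rho_0$ and $n_c$,}\\
\rho&\text{between $n_c$ and $n_b$,}\\
\rho-(n_b\wedge\rho)\,n_b&\text{between $n_b$ and $\rho_{m+1}$.}
\end{cases}
\]
It is piecewise unimodular, wraps the cone once around the plane, and sends $\rho_0$
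and $\rho_{m+1}$ to $(0,-1)$.

Let $\bm\rho=(\rho_1,\dots,\rho_m)$ be a smooth subdivision of the cone whose image
contains $n_c$, $n_b$, $(\pm1,0)$ and $(0,1)$. Together with $(0,-1)$, this image is
the fan of a toric blow-up of $\CP^1\times\CP^1$. Blow up one non-fixed point on
each of the divisors of $n_b$ and $n_c$, and call the result $Y=Y_{\bm\rho}$. Then
$b_2(Y)=m+1$. Let $C_i\subset Y$ be the proper transform of the divisor of
$\Phi(\rho_i)$. The last two blow-ups compensate for the two bends of $\Phi$, so
\[
\rho_{i-1}+\rho_{i+1}=-C_i^2\,\rho_i\qquad(1\le i\le m).
\]
Thus $C_1,\dots,C_m$ has the intersection matrix $\mathsf M$ of the resolution of
$\frac1{p^2}(1,pq-1)$ given by $\bm\rho$. This matrix is negative definite. As in
\cite[Lemma 3.2.4]{ABEHS}, the recursion gives
\begin{equation}\label{eq:inverse}
-\mathsf M^{-1}_{ij}=(\rho_i\cdot e_\beta)(\rho_j\cdot e_\alpha)/p^2>0
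\qquad(i\le j).
\end{equation}
Take a K\"ahler form $\omega_0$ on $Y$, and write
$[\omega_0]=H-\sum\lambda_i^0C_i$ with $H$ orthogonal to the chain. Then
$\lambda_i^0>0$, and we scale so that $H^2=1$. The class $H$ does not depend on
$\omega_0$. Define
\[
\Omega(\alpha,\beta)=H-\sum_i\ell_iC_i,\qquad
\ell_i=\min\{\alpha\,\rho_i\cdot e_\alpha,\ \beta\,\rho_i\cdot e_\beta\}.
\]
Concavity of the minimum gives $\Omega\cdot C_i\ge0$. If some $\rho_i$ is normal to
the girdle, we call $C_i$ the \emph{girdle curve}. In that case $\Omega\cdot C_i$ is
the affine length of the girdle, $\Omega$ vanishes on the other $C_j$, and
$\Omega^2=1-p^2\alpha\beta$.

If $\Phi(\rho)=(-Q,-P)$ and $y=P/Q\ge0$, then
$\rho=\frac Qbn_b+Q(N+y)\rho_{m+1}$, so
\begin{equation}\label{eq:ray}
\rho\cdot e_\alpha=Q,\qquad\rho\cdot e_\beta=Q\big(p^2(N+y)+b'/b\big).
\end{equation}
By \eqref{eq:coords}, this ray is normal to the girdle exactly when $x=y$. The
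girdle then has affine length $p^2\beta/Q$.

Let $F$ and $G$ be the pull-backs to $Y$ of the divisors of $(1,0)$ and $(0,1)$ in
$\CP^1\times\CP^1$. The \emph{$\theta$-cluster} consists of the toric blow-ups
needed to create $n_c$, followed by the non-toric blow-up on its divisor. The
\emph{$N$-cluster} is defined in the same way from $n_b$. For $x=P/Q\ge0$, the
\emph{$x$-cluster} consists of the blow-ups needed to create $(-Q,-P)$. Write
$\bm E^\theta,\bm E^N,\bm E^x$ for the sequences of total exceptional classes of the
clusters.

\begin{lemma}\label{lem:class}
If $x=P/Q\ge0$ and $\bm\rho$ contains the normal to the girdle, then
\[
\frac{\Omega(\alpha,\beta)}{p^2\beta}
=fG+hF-fW^+(\theta)\cdot\bm E^\theta-\eps W^+(N)\cdot\bm E^N-W(x)\cdot\bm E^x .
\]
Moreover $H$ is rational and $c_1\cdot H=3$.
\end{lemma}

\begin{proof}
Call the right-hand side $\Omega'$. By the Euclidean algorithm, $\Omega'$ vanishes
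on the curves $C_i$ created by blow-ups, except that it is $1/Q$ on the girdle
curve. On the curves of $(1,0)$, $(0,1)$ and $(-1,0)$ its values are $f-f$,
$h-N\eps$ and $f-\eps-1$, which vanish. (If $x=0$, the last of these is the girdle
curve, and the value is $f-\eps=1$.) Hence
$p^2\beta\,\Omega'=\kappa H-\sum\ell_iC_i$ for some $\kappa$, and \eqref{eq:vol}
gives $\kappa^2=1$. Now fix $x$ and let $\beta\to0$. We get
\[
\kappa H=\tfrac{bc}p\big(G+NF-W^+(\theta)\cdot\bm E^\theta-W^+(N)\cdot\bm E^N\big).
\]
Since $H\cdot F\ge[\omega_0]\cdot F>0$, we have $\kappa=1$. Finally
$c_1\cdot H=\frac{bc}p(N-\theta)=3$.
\end{proof}

From now on we take $[\omega_0]$ rational.

\subsection{Admissible classes}

\begin{definition}
An exceptional class $E$ on some $Y_{\bm\rho}$ is \emph{admissible} if
$\chi_i:=E\cdot C_i\ge0$ for all $i$. Its \emph{area} at $(\alpha,\beta)$ is
\[
\Omega(\alpha,\beta)\cdot E=H\cdot E-\sum\chi_i\ell_i .
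\]
It is \emph{obstructive} at a point of the volume curve if its area there is
negative.
\end{definition}

We identify $E$ with its pull-backs to finer subdivisions. These are admissible and
have the same area. Note that $H\cdot E\ge[\omega_0]\cdot E>0$.

\begin{proposition}\label{prop:crit}
\begin{itemize}
\item[\rm(a)] If $(\alpha,\beta)\in\cA_{p,q}$, then every admissible class has
positive area at $(\alpha,\beta)$.
\item[\rm(b)] Let $\alpha,\beta$ be rational with $p^2\alpha\beta\le1$. If no
admissible class has negative area at $(\alpha,\beta)$, then
$(t\alpha,t\beta)\in\cA_{p,q}$ for all $0<t<1$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\omega$ is a deformation of $\omega_0$ in a class
$H-\sum\lambda_iC_i$, for which the $C_i$ are symplectic and intersect positively.
Truncate the cone spanned by $e_\alpha,e_\beta$ by the inequalities
$\rho_i\cdot X\ge\lambda_i$. The new edges have lengths $\omega(C_i)$. The part cut
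away, with its node, is the \emph{offcut} of \cite[Section 2.2]{ABEHS}. After a
small isotopy making its intersections orthogonal, the chain has the toric
neighbourhood described by these edges, and we can rationally blow it down by gluing
in the offcut \cite{Sym}. The result has $b_2=1$, $[\omega]^2=H^2=1$ and
$c_1\cdot[\omega]=c_1\cdot H=3$. By (T2) it is $\CP^2$. So a neighbourhood of the
offcut embeds into $\CP^2$, and $(Y,\omega)$ is the pavilion blow-up
\cite[Section 3.1]{ABEHS} of this embedding with data $(\bm\rho,\bm\lambda)$.

(a) Let $\iota$ be an embedding of a pin-ellipsoid slightly larger than
$E_{p,q}(\alpha,\beta)$, and let $\iota_0$ be the embedding just obtained from
$\omega_0$. By (T1) we may assume that they agree on a small pin-ellipsoid. For
small $\delta>0$, the pavilion blow-ups of $\iota_0$ and $\iota$ with heights
$\delta\bm\lambda^0$ then coincide. Move the heights linearly from $\bm\lambda^0$ to
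$\delta\bm\lambda^0$ using $\iota_0$, and then on to $\bm\ell+\delta\bm\lambda^0$
using $\iota$. This is possible because all edge lengths stay positive and the
offcut with heights $\bm\ell$ lies in the triangle of $E_{p,q}(\alpha,\beta)$. We
obtain a deformation of $\omega_0$ to a form in the class
$\Omega-\delta\sum\lambda^0_iC_i$. It is positive on every exceptional class $E$. If
$E$ is admissible, then $\Omega\cdot E>0$ follows.

(b) Choose $\bm\rho$ containing the normal to the girdle. Then $\Omega^2\ge0$ and
$\Omega\cdot H=1$. We claim that $\Omega\cdot E\ge0$ for every exceptional class
$E$. Take an $\omega_0$-tame $J$ which is the complex structure on a small regular
neighbourhood of the chain and is generic elsewhere. A simple $J$-sphere $S$ outside
the list $C_1,\dots,C_m$ must leave this neighbourhood. Otherwise its class would be
a combination of the $C_i$ with $S\cdot C_i\ge0$, and by \eqref{eq:inverse} it would
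have non-positive area. So $S$ is regular and $c_1(S)\ge1$. If $S^2\ge0$, then
$\Omega\cdot S\ge0$ by the light cone lemma. If $S^2<0$, then by adjunction $S$ is
an embedded $-1$-sphere. Its class is admissible, so again $\Omega\cdot S\ge0$.
Since also $\Omega\cdot C_i\ge0$, the claim follows by representing $E$ by a stable
$J$-sphere.

For rational $0<s<1$, the class $A=s\Omega+(1-s)[\omega_0]$ therefore satisfies the
hypotheses of (T3). After rescaling we get a form as in the first paragraph with
$\lambda_i=t\ell_i+(1-t)\lambda_i^0>t\ell_i$, where $t=ns/(n+1)$ is as close to $1$
as we like. Its offcut contains $E_{p,q}(t\alpha,t\beta)$.
\end{proof}

\begin{lemma}\label{lem:unique}
\begin{itemize}
\item[\rm(a)] At each point of the volume curve, at most one admissible class is
obstructive.
\item[\rm(b)] Each component of the set where an admissible class $E$ is obstructive
contains a point at which some $C_i$ with $\chi_i>0$ is the girdle curve.
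\end{itemize}
\end{lemma}

We call a point as in (b) a \emph{centre} of $E$.

\begin{proof}
(a) If $p^2\alpha\beta=1$, then $\ell_i\ell_j\le-\mathsf M^{-1}_{ij}$ by
\eqref{eq:inverse}. For distinct admissible classes on a common $Y_{\bm\rho}$ we get
\[
0\le E\cdot E'=(H\cdot E)(H\cdot E')+\sum\chi_i\mathsf M^{-1}_{ij}\chi'_j
\le(H\cdot E)(H\cdot E')-\Big(\sum\chi_i\ell_i\Big)\Big(\sum\chi'_j\ell_j\Big).
\]
So they are not both obstructive.

(b) The function $\sum\chi_i\ell_i$ tends to $0$ at both ends of the volume curve,
so it has a local maximum in the given component. Away from the points described in
(b), it is locally a non-zero combination of $\alpha$ and $1/\alpha$ with
non-negative coefficients. Such a function has no local maximum.
\end{proof}

\subsection{The listed classes}

Write $(d,k;\bm m^\theta;\bm m^N;\bm m^x)$ for
$dG+kF-\bm m^\theta\cdot\bm E^\theta-\bm m^N\cdot\bm E^N-\bm m^x\cdot\bm E^x$.
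Exponents denote repetition, and omitted entries are zero. To each inequality in the
row of $(p,q)$ we assign a \emph{listed class}, using the $x$-cluster of its centre:
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$[2k+1,k]$ & $(1,k;\,0;\,0;\,1^{2k+1})$\\
$[2k,k-\theta]$, or $[2k,k-1]$ in type I & $(1,k;\,1;\,0;\,1^{2k})$\\
$[\theta,-1/c^2]$ for $\theta=\frac12,\frac15,\frac2{13}$ &
 $(c,r;\,cW^+(\theta);\,0;\,cW(\theta))$\\
$[\frac32,\frac14]$ & $(2,2;\,1^3;\,0;\,2,1,1)$\\
$[3,\frac34]$ & $(5,8;\,5;\,1^8;\,4^3)$\\
$(*)$ & $(12,18;\,12;\,3^7;\,9,9,8)$\\
$(**)$ & $(18,9;\,9^3;\,1^9;\,5,4^3)$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:listed}
The listed classes are admissible. For $x>-2$, the area of a listed class is a
positive multiple of the right-hand side minus the left-hand side of its inequality.
\end{lemma}

\begin{proof}
The classes $(1,k;1^{2k+1})$ and $(d,1;1^{2d+1})$ are exceptional, wherever the ones
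are placed. The Cremona reflection in $F-E_i-E_j$ replaces $k,m_i,m_j$ by
$k+d-m_i-m_j$, $d-m_j$, $d-m_i$. Call this an $F$-move, and define $G$-moves by
exchanging $d$ and $k$. The remaining classes reduce to the above as follows.
\begin{itemize}
\item For $\theta=\frac2{13}$, apply $G$-moves to the twelve entries $2$.
\item For $[\frac32,\frac14]$, apply an $F$-move to $2,1$. For $[3,\frac34]$, apply
$F$-moves to $5,4,4,4$.
\item For $(*)$, $F$-moves on $12,9,9,8$ give $(12,4;4,3^9)$. Then $G$-moves give
$(1,4;1^9)$.
\item For $(**)$, $G$-moves on $9,9,9,5$ give $(4,9;4^4,1^9)$. Then $F$-moves give
$(4,1;1^9)$.
\end{itemize}

A curve $C_i$ created in a cluster has class $E_j-\sum E_l$, summed over the later
points blown up on it. The curves of $(1,0)$, $(0,1)$, $(-1,0)$ have classes $F$,
$G$, $F$, minus the points blown up on them. From this one reads off that all
$\chi_i\ge0$. For instance, $(**)$ meets these three curves $18-9-9$ times,
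$9-\min\{9,\lceil N\rceil\}$ times and $18-1-17$ times.

Write $\bm m^x=\sum\chi_iQ_iW(y_i)$ with $y_i=P_i/Q_i$; the class then meets the
curve of $(-Q_i,-P_i)$ exactly $\chi_i$ times. This sum has one term, except that
$(9,9,8)=W(2)+8W(3)$ and $(5,4^3)=W(1)+16W(\frac14)$. For $[0,-\theta]$ the one term
is $y_i=0$, $\chi_i=1$. All other curves which a listed class meets have rays
$\Phi(\rho_i)$ preceding $(-1,2)$, so for $x>-2$ their $\ell_i$ depend only on
$\beta$. By \eqref{eq:coords} and \eqref{eq:ray}, the area divided by $p^2\beta$ is
thus a function of $\beta$ minus $\sum\chi_iQ_i\min\{x,y_i\}$. By
Lemma~\ref{lem:class}, applied at the centre, this function is
$dh+kf-fW^+(\theta)\cdot\bm m^\theta-\eps W^+(N)\cdot\bm m^N$. This gives the stated
inequalities.
\end{proof}

\begin{lemma}\label{lem:obstructive}
Each listed class is obstructive at the point of $\cV$ where $x$ is the centre of
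its inequality. The first class of the row is obstructive at all points of $\cV$
with $x\le y_0$. In type {\rm IV}, the class of $[2,1-\theta]$ is obstructive at
$x=\frac32$.
\end{lemma}

\begin{proof}
The claim on the first class follows from \eqref{eq:per}. For $x\le y$, the class of
$[y,\mu]$ is obstructive when $a<(x-\mu)/z$. Since $a$ is the smaller root of
\eqref{eq:a}, this holds if
\[
\hat z\,(x-2\mu-\theta^+)>(x-\mu)^2,\qquad\text{where }\hat z=z^2/z^+>z-b^{-2}.
\]
At $x=y$ this condition becomes
\[
\begin{array}{ll@{\qquad}ll}
[2k+1,k]:&\hat z(1-\theta^+)>(k+1)^2,&[4,1]:&\hat z>9,\\[2pt]
{[2k,k-\theta]}:&\hat z\theta^->(k+\theta)^2,&[3,\frac34]:&\hat z>81/8,\\[2pt]
{[\theta,-1/c^2]}:&\hat z>(r+1/c)^2,&[\frac32,\frac14]:&\hat z>25/4.
\end{array}
\]
The last claim of the lemma needs
$\hat z(\theta^--\frac12)>(\theta+\frac12)^2$. Each of these follows from
Lemma~\ref{lem:arith}. For $[2,1-\theta]$ in type III, use $\hat z>9$ and
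$(1+\theta)^2=9\theta^-$ if $b=1$, and use $11\tau^{-4}>1.243^2$ otherwise.

The centre of $(*)$ has $\alpha=41\beta$. By Example~\ref{ex:small}, the claim there
is $365^2>41\cdot57^2$, which is true. For $(**)$ we need $a<35/(72z-37)$ at
$x=\frac14$. By \eqref{eq:a}, it suffices that $(72z-37)(37-2z)>1225z^+$. For $N=8$
this reads $11418.5>11331.25$. For $N\ge9.2$ we have $9.45\le z<z^+<9.493$, so the
left side exceeds $11645$ and the right side is less than $11629$.
\end{proof}

\section{Estimates from a ruling}\label{sec:ruled}

\subsection{Rulings and their weights}

Fix a class $\Omega$ on $Y$ with $\Omega^2=0$, and an exceptional class $E$ with
$\Omega\cdot E<0$.

\begin{definition}
A \emph{ruling} consists of a class $R$ with $R^2=0$, $c_1\cdot R=2$ and
$\Omega\cdot R>0$, together with $b_2(Y)-2$ exceptional classes $E_j$ orthogonal to
$R$ and to each other. We require that some $R-E_j$ is exceptional and that all
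\emph{weights} $a_j=\Omega\cdot E_j/\Omega\cdot R$ lie in $[0,1]$.

Put $d=E\cdot R$ and $m_j=E\cdot E_j$. The index $j$ is \emph{mixed} if $0<m_j<d$.
Its \emph{folded weight} is $\bar a_j=\min\{a_j,1-a_j\}$, and its \emph{error} is
$(m_j-da_j)^2$. A \emph{block} is a set of $M\ge4$ indices with a common folded
weight $s$. It is \emph{active} if $Md^2s^2\ge1$. For a set $J$ of indices, put
\[
\Sigma(J)=\sum_{j\in J}a_j(1-a_j).
\]
\end{definition}

Part (a) of the next lemma is the form taken here by the estimate of
\cite[Section 2.1]{MS}.

\begin{lemma}\label{lem:ruling}
\begin{itemize}
\item[\rm(a)] We have $d\ge1$, $0\le m_j\le d$, and
\[
\sum(m_j-da_j)^2<1,\qquad\sum m_j(d-m_j)=(2d+1)(d-1).
\]
So at most $2d+1$ indices are mixed, and exactly $2d+1$ if $d\in\{2,3\}$.
\item[\rm(b)] For every $J$ we have $d(\Sigma(J)-2)+1<\sqrt{|J|-4\Sigma(J)}$. In
particular, at most eight weights lie in $[\frac13,\frac23]$.
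\item[\rm(c)] An active block has at most one unmixed index. In particular, if there
is an active block with $M\ge9$, then $d\ge4$.
\item[\rm(d)] Let $d\ge4$. Suppose that each index in $J$ is mixed or has folded
weight at least that of some active block. Then $\Sigma(J)\le\frac94$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a rational class $R'$ orthogonal to the $E_j$ with $R'^2=0$ and
$R\cdot R'=1$. Since $c_1^2=10-b_2$, we have $c_1=2R+2R'-\sum E_j$. Write
$E=dR'+kR-\sum m_jE_j$. Then $2dk=\sum m_j^2-1$ and $2d+2k=\sum m_j+1$, and
eliminating $k$ gives the stated identity. As $R$ is a sum of two exceptional
classes of non-negative area, $d\ge0$. If $d=0$, then $E$ is some $E_j$ or $R-E_j$,
and has non-negative area. So $d\ge1$. From $\Omega^2=0$ we get
\[
2d\,\frac{\Omega\cdot E}{\Omega\cdot R}=\sum(m_j-da_j)^2-1.
\]
This proves the error bound, which forces $0\le m_j\le d$.

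(b) With $\delta_j=m_j-da_j$ we have
$m_j(d-m_j)=d^2a_j(1-a_j)+d\delta_j(1-2a_j)-\delta_j^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\sum_{j\in J}m_j(d-m_j)>d^2\Sigma(J)-d\sqrt{|J|-4\Sigma(J)}-1.
\end{equation}
The left side is at most $2d^2-d-1$, which gives the inequality. Nine weights in
$[\frac13,\frac23]$ would have $\Sigma\ge2$ and violate it.

For the rest of the proof, replace $(a_j,m_j)$ by $(1-a_j,d-m_j)$ where necessary,
so that $a_j=\bar a_j$.

(c) Suppose two indices of the block are unmixed. Each has error at least $(ds)^2$,
so $ds<1$. If $ds\le\frac12$, the block has error at least $M(ds)^2\ge1$. Otherwise
it has error at least $2(ds)^2+2(1-ds)^2\ge1$. Both contradict (a).

(d) Define
\[
\Delta(m,a)=\frac{m(d-m)}{d(d-1)}+\Big(\frac14-\frac1d\Big)(m-da)^2-a(1-a).
\]
By (a), $\Sigma(J)+\sum_J\Delta(m_j,a_j)\le(2+\frac1d)+(\frac14-\frac1d)=\frac94$.
So it suffices to show that $\sum_J\Delta\ge0$. For $0<m<d$ and $u=m/d$,
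\[
\Delta=\frac{u(1-u)}{d-1}-(1-2u)(a-u)+\frac{(d-2)^2}4(a-u)^2
\ge\frac{u(1-u)}{d-1}-\frac{(1-2u)^2}{(d-2)^2}\ge\frac1{d^2}-\frac1{d^2}=0 .
\]
Now suppose that $J$ has an unmixed index, of weight $t$. Let $s\le t$ be the
smallest weight of an active block, and enlarge $J$ to contain this block. By (a),
$ds\le dt<1$ and the unmixed index has $m_j=0$. By (c), three indices of the block
are mixed, and they have $m_j=1$. There is no second unmixed index in $J$, since the
error would then be at least $2(ds)^2+2(1-ds)^2$. Put $\zeta=1-(d-2)t>2t$. Then
\[
4\Delta(1,s)=(1-(d-2)s)^2\ge\zeta^2,\qquad
4\Delta(0,t)=(1-\zeta)^2-4t>(1-\zeta)^2-2\zeta.
\]
Hence $4\big(3\Delta(1,s)+\Delta(0,t)\big)>(2\zeta-1)^2\ge0$.
\end{proof}

\section{Pin-ellipsoids beyond the staircase}\label{sec:proof}

\subsection{Goal and strategy}

Both theorems will follow from the next statement.

\begin{proposition}\label{prop:complete}
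An admissible class which is obstructive at some point of $\cV$ is listed.
\end{proposition}

We first deduce the theorems. We then prove the proposition by applying
Lemma~\ref{lem:ruling} at a centre of a hypothetical counterexample. We use the
ruling $F$ when $x>1$, the ruling $G$ when $x<1$, and a third ruling near
$x=\frac14$ in type II.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:full}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\ge\sigma_p$ and $p^2\alpha\beta<1$. Scaling $(\alpha,\beta)$ up to the
volume curve does not change $x$ and gives a point of $\cV$. So $x>-2$, and the
inequalities are necessary by Proposition~\ref{prop:crit}(a) and
Lemma~\ref{lem:listed}.

Conversely, if they hold, then they and the volume constraint hold at a rational
point $(\alpha',\beta')$ with $\alpha'>\alpha$ and $\beta'>\beta$. An admissible
class with negative area there would still have negative area after scaling up to
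$\cV$. By Proposition~\ref{prop:complete} it would be listed, which is absurd. So
Proposition~\ref{prop:crit}(b) gives the embedding.

By Lemmas \ref{lem:unique}(a) and \ref{lem:obstructive}, scaling down slightly from
the point of $\cV$ at one of the centres gives a point which violates only the
corresponding inequality. So none can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By Theorem~\ref{thm:main}, a point of $\cV$ gives a full filling exactly when no
listed class is obstructive there. By Lemmas \ref{lem:unique} and
\ref{lem:obstructive}, each listed class is obstructive on a single interval of
$\cV$, and these intervals are disjoint. Indeed, the only additional candidates for
centres are $x=2$ for $(*)$ and $x=1$ for $(**)$, and other classes are obstructive
there. The last interval ends where $h+\mu f=y$, that is where
$\eps=(y-\mu)/(N+\mu)$. On $\cV$ we have $\alpha=3-\frac b{pc}+\frac p{bc}\eps$,
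which gives the formula.

Put $T=3p/(bc)=N-\theta<9$. In types I, II and IV, the number $\alpha_{p,q}-3$ is
less than $1-\frac3T$, $\frac12$ and $\frac{T(2+\theta)}{3(T+2)}$ respectively. All
three are less than $0.78$. In type III,
\[
\alpha_{p,q}-3=\frac T{T+2+\theta}-\frac b{pc}<\frac9{11+\tau^{-4}}.
\]
Let $b>c$ be consecutive odd-index Fibonacci numbers tending to infinity. In the
proof of Lemma~\ref{lem:arith}, the right-hand pieces of the intervals $[-1,\phi_c]$
have these labels, and both their endpoints tend to $3\tau^{-2}-1=\tau^{-4}$. So
$T\to9$, $\theta\to\tau^{-4}$ and $b/(pc)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:complete}: the set-up}

Suppose that an unlisted admissible class $E$ is obstructive somewhere on $\cV$. By
Lemmas \ref{lem:unique} and \ref{lem:obstructive}, it has a centre on $\cV$ with
$x=P/Q>y_0$. We work at this point from now on. There $\Omega^2=0$, and by the same
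lemmas:
\begin{itemize}
\item[(C1)] All inequalities of the row hold non-strictly, and $x$ is not the centre
of any of them. In type IV, $x\ne\frac32$.
\end{itemize}
Let $W(x)=(w_j)$. The classes $E_j^x$ and $E_1^x-E_j^x$ are sums of curves $C_i$, in
which the girdle curve has multiplicities $Qw_j$ and $Q(w_1-w_j)$. Since $E$ is
admissible and meets the girdle curve, we get:
\begin{itemize}
\item[(C2)] All $m_j^x\ge1$, $m_1^x\ge\min\{P,Q\}$, and $m_j^x<m_1^x$ whenever
$w_j<w_1$.
\end{itemize}
Below, (a)--(d) refer to the parts of Lemma~\ref{lem:ruling}. Blow-ups outside the
three clusters have weight $0$, hence $m_j=0$, and we ignore them.

\subsection{The case $x>1$}

Use the ruling $F$. By Lemma~\ref{lem:class} its weights are
\[
W^+(\theta),\qquad aW^+(N),\qquad(1-a)W(x).
\]
By (C2), $d\ge Q$ and the indices with $w_j<1$ are mixed. The entries $1$ of
$W^+(N)$ and $W(x)$ give the \emph{main block}. It has
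$M=M_0+\lfloor x\rfloor\ge9$ indices, where $M_0=7$ in type I and $M_0=9$ otherwise.

By (b), $a\notin[\frac13,\frac23]$. Suppose $a>\frac23$. By \eqref{eq:a},
$z(1-a)^2\ge4$. Since $M>z-2$, we get $M(1-a)^2>3$. The main block is then active
with $\Sigma>6$, contradicting (c) and (d). Hence $a<\frac13$.

By (C1), $h\ge2$ in type I and $h\ge1$ otherwise. As $a$ and $x$ increase with $h$
along $\cV$, Equation \eqref{eq:vol} gives the following.
\begin{itemize}
\item In type I, $a\ge2/(N+2)>0.2$ and $x\ge3-4(1+b^{-2})/N^2$. So $a\ge\frac14$ and
$x\ge\frac{25}9$ if $p=2$, and $x>2.9$ otherwise.
\item In types II--IV, $a\ge1/(N+1)>0.092$.
\item In type III, $x\ge2-\theta^+-N^{-2}>1.74$.
\end{itemize}
In types III and IV put $\bar\theta=\min\{\theta,1-\theta\}$. By
Lemma~\ref{lem:arith},
$\bar\theta\in(0.145,0.16)\cup\{0.2\}\cup(0.24,0.243)$. The $\theta$-cluster
contains a block of $\lfloor1/\bar\theta\rfloor$ indices of folded weight
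$\bar\theta$, which we call the \emph{$\theta$-block}.

\textbf{Step 1: $d\ne1$.} If $d=1$, then $x=n$ is an integer and all $m^x_j=1$. The
number of indices with $m_j=1$ is odd, because $E^2=-1$. Put $Z=z^+a^2$. The total
error is
\[
Z+\theta^++\sum(1-2a_j),
\]
summed over the indices of the $\theta$- and $N$-clusters with $m_j=1$. By (C1),
$n+\theta^+\ge3.75$. By \eqref{eq:a},
\[
Z\ge\big(\sqrt z-\sqrt{N-\theta^+}\big)^2\ge\big(\sqrt{9+\theta^++n}-3\big)^2>0.32 .
\]
Hence $2za=n+\theta^++Z>4$, and so $Z>2a$. An index of the $N$-cluster with $m_j=1$
would make the error at least $Z+1-2a>1$. So there is none.

Any two weights of the $\theta$-cluster have sum at most $1$. So for odd $n$ the
error is at least $Z+\theta^+$. This is $\ge1$, because either
$\theta^+\ge\frac34$, or we are in type III and $n\ge7$ by (C1). For even $n$ the
error is at least $Z$ in type I, where $n\ge6$ and $Z\ge1$. In the other types it is
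at least $Z+1-\theta^-$. In types II and III we have $\theta^-\le\frac14$, and in
type IV we have $n\ge6$ and $Z>0.93$. All cases contradict (a).

\textbf{Step 2: the main block is active.} In type I this follows from $d\ge2$ and
$a>0.2$. In the other types, suppose that it is not active. Since $M\ge10$ and
$a>0.092$, we have $d\le3$. Also $da<\frac13$, so each index of the main block has
error at least $d^2a^2$.

If $d=3$, the main block has error more than $0.76$. The $\theta$-block, or in type
II the three weights $\frac12$, add more than $\frac14$. This is impossible.

If $d=2$, then $Q\le2$ and five indices are mixed. In types III and IV, at least
three of them have folded weight less than $0.243$, hence error more than $0.264$.
Seven other indices of the main block have error more than $0.033$, so the total
exceeds $1$. In type II we have $x\ge\frac52$ by (C1), and $a>0.149$ by
\eqref{eq:alow}. If $x=\frac52$, the main block and the two weights $(1-a)/2$ have
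error at least $46a^2>1$. If $x\ge3$, the main block has error at least $48a^2$.

\textbf{Step 3: conclusion.} By (c), $d\ge4$. The main block together with the rest
of the $x$-cluster has $\Sigma$ equal to
\[
\Gamma=(1-a)\big((M_0+x)a+1-1/Q\big).
\]
This increases with $x$, with $Q$, and with $a<\frac13$. In types III and IV, the
$\theta$-block is active and has
$\Sigma=\lfloor1/\bar\theta\rfloor\bar\theta(1-\bar\theta)>0.729$. In type II, the
three weights $\frac12$ have $\Sigma=\frac34$. So (d) gives $\Gamma\le2.25$ in type
I and $\Gamma<1.521$ otherwise.

The following tables of lower bounds contradict this. The bounds on $x$ and $a$ come
from (C1), from \eqref{eq:alow} and from the list before Step 1. The last two rows
for type I cover $x<3$, for $p=2$ and $p>2$ respectively.
\begin{center}
\begin{tabular}[t]{c|c|c|c}
\multicolumn4c{Type I, $x\ne7/2$}\\
$Q$&$x\ge$&$a\ge$&$\Gamma>$\\\hline
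$1$&$5$&$0.269$&$2.35$\\
$2$&$9/2$&$0.239$&$2.38$\\
$3$&$10/3$&$0.217$&$2.27$\\
$4$&$13/4$&$0.205$&$2.26$\\
$\ge5$&$3$&$0.205$&$2.26$\\
$\ge5$&$25/9$&$0.25$&$2.43$\\
$\ge11$&$2.9$&$0.2$&$2.31$
\end{tabular}\qquad
\begin{tabular}[t]{c|c|c|c}
\multicolumn4c{Types II--IV}\\
$Q$&$x\ge$&$a\ge$&$\Gamma>$\\\hline
$1$&$3$&$0.159$&$1.60$\\
$2$&$5/2$&$0.12$&$1.65$\\
$3$&$4/3$&$0.099$&$1.522$\\
$4$&$5/4$&$0.092$&$1.53$\\
$\ge5$&$1$&$0.092$&$1.56$
\end{tabular}
\end{center}
In type I with $x=\frac72$ we have $a>0.223$ and $\Gamma>2.2$, and $\Gamma$ is a sum
over twelve indices. Then (b) gives $1.8<\sqrt{3.2}$, which is false.

\subsection{The case $x<1$}\label{ss:small}

Here the type is II, III or IV. By (C1), $\gamma\ge0$ and $x\le h$. Thus
$u=\theta f/h$ and $v=x/h$ are at most $1$, and $G$ is a ruling with weights
\[
uW^+(1/\theta),\qquad N^{-1}W^+(N),\qquad vW(1/x).
\]
We keep writing $d$ for the degree, which is now $E\cdot G$. By (C2), $d\ge P$. From
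\eqref{eq:nu} and $h\ge\theta f$ we obtain
\begin{equation}\label{eq:small}
\frac hf=Na\le\theta^++\frac{a^2}{b^2},\qquad
\max\{1-u,1-v\}\le\frac\nu h\le\frac f{rc}+\frac\eps{Nb^2},\qquad
\frac vx=\frac u\theta-\frac1N .
\end{equation}

The main block now consists of nine weights $1/N$. It is active if $d\ge4$. Its sum
$\Sigma_N=9(N-1)/N^2$ exceeds $0.82$. It exceeds $0.868$ in types II and III, and
$0.875$ if $N<9.16$. The indices of the $x$-cluster with weight less than $v$ are
mixed by (C2), and they have $\Sigma\ge v(1-1/P)$. Let $\Sigma'$ be $\Sigma$ of all
remaining indices with folded weight at least $1/N$. Then (d) says that
\begin{equation}\label{eq:goal}
\Sigma_N+\Sigma'+v(1-1/P)\le2.25\qquad\text{if }d\ge4.
\end{equation}
We also note that
\begin{equation}\label{eq:three}
\text{if $d=3$ in type II or III, the $N$-cluster has error at least }9/N>0.97.
\end{equation}

\textbf{Step 1: $\theta\notin\{\frac15,\frac12\}$.} By \eqref{eq:small},
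$a\le\theta^+/(N-1)$. So $\eps<0.036$ in type III and $\eps<0.112$ in type IV. Apart
from $\theta=\frac2{13}$ and $\theta=\frac45$, we have $rc\ge170$ in type III and
$rc\ge143$ in type IV. By Lemma~\ref{lem:arith}, the first column of the next table
covers all values of $\theta$. The second and third columns follow from
\eqref{eq:small}, and the fourth follows from the third.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
$\theta$&$u,v>$&$1/x\in$&$P\ge$&$\Sigma'>$&$\Sigma_N>$\\\hline
$(\tau^{-4},\frac{25}{169})$&$0.989$&$(6.55,6.83)$&$3$&$0.72$&$0.875$\\
$\frac2{13}$&$0.955$&$(6.08,6.7)$&$3$&$0.748$&$0.875$\\
$(\frac{27}{169},0.16)$&$0.989$&$(6.05,6.23)$&$5$&$0.67$&$0.868$\\
$(0.24,0.243)$&$0.989$&$(4,4.11)$&$10$&$0.6$&$0.868$\\
$(0.757,0.76)$&$0.989$&$(1.19,1.24)$&$5$&$0.64$&$0.82$\\
$\frac45$&$0.94$&$(1.06,1.23)$&$5$&$0.89$&$0.82$\\
$(0.84,0.855)$&$0.989$&$(1.04,1.11)$&$10$&$0.69$&$0.82$
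\end{tabular}
\end{center}
In the second row we used $x\ne\theta$ to exclude $P=2$. In the fourth row, $1/x>4$
holds because $N\ge9.2$ and $b\ge5$ give $Na<0.2431$, so that
$x\le h=Na/(1-a)<\frac14$.

To bound $\Sigma'$ we use the following entries of $W^+(1/\theta)$. After
multiplication by $u$, all of them have folded weight at least $1/N$.
\begin{itemize}
\item In the first row, $s=7-1/\theta$ lies in
$(0.145,0.16)\cup\{0.2\}\cup(0.2397,0.24)$, by the statement on $\frac5{34}$ in
Lemma~\ref{lem:arith}. There are $\lfloor1/s\rfloor$ entries equal to $s$ or $1-s$.
So $\Sigma'\ge u\lfloor1/s\rfloor s(1-s)>0.7289u$.
\item In the other rows, in order, there are three entries $\frac12$; four in
$(0.22,0.26)$; six in $(0.115,0.167)$; three in $(0.3157,0.322)$; five entries
$\frac14$; and five in $(0.169,0.191)$.
\end{itemize}
Every row violates the inequality in \eqref{eq:goal}. So $d=3$, and we are in one of
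the first two rows. There $3us$, respectively $3u/2$, is at distance more than
$\frac14$ from $\ZZ$. With \eqref{eq:three}, the total error exceeds $1$.

\textbf{Step 2: $\theta=\frac15$.} By \eqref{eq:small}, $\eps<0.032$, $h/f<0.241$
and $h<\frac14$. By (C1), $\min\{x,\frac15\}\le h-f/25$.

Suppose $x>\frac15$. Then $h\ge\frac15+\frac f{25}$, so $0.829<u<0.856$. Equation
\eqref{eq:nu} gives $h-x\le f\eps/5+\eps^2<0.008$. Hence $v>0.96$ and
$4<1/x<4.32$, so $P\ge4$. The six weights $u$ give $\Sigma'>0.739$. As
$0.868+0.739+0.72>2.25$, this contradicts \eqref{eq:goal}.

Suppose $x<\frac15$. Then \eqref{eq:nu} gives
$7.8\eps-0.2\le\gamma\le\eps/25+\eps^2$. So $\eps<0.026$, $\gamma<0.0018$ and
$0.2<h<0.207$. Moreover
\[
\tfrac4{25}<\tfrac f5-\nu\le x\le\tfrac{4f}{25}+\gamma<\tfrac16.
\]
Hence $P\ge5$ and $0.77<v<\frac56$. The six weights $v$ give $\Sigma'>0.83$. As
$0.868+0.83+0.616>2.25$, this contradicts \eqref{eq:goal}.

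\textbf{Step 3: $\theta=\frac12$ and $x>\frac12$.} By (C1),
$h\ge\frac12+\frac f4$. So $u\le2f/(2+f)$, and \eqref{eq:nu} gives
$h-x\le f\eps/2+\eps^2/b^2$. Together with \eqref{eq:small}, this yields $u>0.65$
and
\[
\begin{array}{lllll}
N=8:&\eps<0.105,&u<0.712,&v>0.907,&0.68<x<0.84,\\
N\ge9.2:&\eps<0.089,&u<0.706,&v>0.934,&0.72<x\le h<0.8175.
\end{array}
\]
The three weights $u$ give $\Sigma'\ge3u(1-u)$. If $x\ne\frac34$, one of the
following holds, and each contradicts \eqref{eq:goal}.
\begin{itemize}
\item $N=8$ and $P\ge4$. The sum exceeds $0.984+0.615+0.68$.
\item $N\ge9.2$ and $P\ge7$. The sum exceeds $0.868+0.622+0.8$.
\item $N\ge9.2$ and $x=\frac45$. Then $u<0.681$ and $v>0.978$, and the sum exceeds
$0.868+0.651+0.733$.
\end{itemize}

Let $x=\frac34$. Then \eqref{eq:nu} reads $(1+f)h=\frac34(1+f^2)+\eps^2/b^2$, so
$h<0.8$ and $u<0.7$. Thus the set $J$ of the three weights $u$ and the three weights
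$v/3$ has $\Sigma(J)>1.27$.

If $d=3$, then seven indices are mixed. The first index of the $x$-cluster is not
among them, by (C2). So one of them lies in the $N$-cluster. This raises the error
in \eqref{eq:three} by at least $1-6/N\ge\frac14$, which is impossible.

So $d\ge4$, and the main block has $M'\ge8$ mixed indices. From (a) and
\eqref{eq:CS} we get $0.73d^2>M'(d-1)$. This forces $d\ge10$. Then $d/N>1$, so
$M'=9$, and the same inequality forces $d\ge12$. Now (b), applied to the union of
$J$ and the main block, gives $12\cdot0.138+1<\sqrt{15-4\cdot2.138}$, which is
false.

\subsection{The remaining case: $\theta=\frac12$ and $x<\frac12$}

By (C1), $h-x\ge f/4$ and $x\ne\frac14$. So \eqref{eq:nu} gives
$0\le4\gamma\le\eps+4\eps^2$. We have $15\eps\le(2N-1)\eps=1+2\gamma$, and
$\eps<0.105$ by \eqref{eq:small}. It follows that $\eps<0.07$, that
$4\gamma\le1.28\eps$, and that $x\le f/4+\gamma<\frac13$. Equation \eqref{eq:nu}
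becomes
\begin{equation}\label{eq:quarter}
4x-1=4(2+\eps)\gamma-(1+4/b^2)\eps^2.
\end{equation}

Put $\Lambda=2G+F-E_1^\theta-E_2^\theta-E_3^\theta$, which has square $1$, and
\[
R=2\Lambda-E_1^x-E_2^x-E_3^x-E_4^x.
\]
Replace the seven exceptional classes appearing here by
\[
G-E_i^\theta\ \ (1\le i\le3),\qquad \Lambda-G,\qquad
\Lambda-E_i^x-E_j^x\ \ (1\le i<j\le3),
\]
and keep all the others. These classes are exceptional, and they are orthogonal to
$R$ and to each other. The class $R-(\Lambda-E_1^x-E_2^x)$ is also exceptional.
Measured in units of $p^2\beta$, the class $\Lambda$ has area $h+\gamma$, and $R$
has area
\[
\varrho=\eps+4\gamma+\max\{0,1-4x\}.
\]
Put $g=1-\eps/\varrho$ and $s=|4x-1|/\varrho$. By \eqref{eq:quarter}, we have
$0\le g<\frac23$ and $s\le2.07g$. Also $s\le1$, because $h-x\ge f/4$. The weights
are as follows.
\begin{itemize}
\item The first four new classes have weight $\gamma/\varrho$. The last three have a
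common weight $t$, equal to $(1-s)/2$ if $x>\frac14$ and to $\frac12$ otherwise.
\item The $N$-cluster has weights $(1-g)W^+(N)$. Nine of them equal $1-g$.
\item The set $J$ of remaining indices of the $x$-cluster carries the sides of the
squares in an $s\times L$ rectangle, where
\[
L=\frac{w_4}\varrho\ge\frac{1-g}{4\eps}-\frac{3s}4\ge3.57-5.13g .
\]
\end{itemize}
All weights lie in $[0,1]$, so $R$ is a ruling. By (b), $g<\frac13$. Hence $s<0.69$
and $L>1.86$. The weights in $J$ are at most $s$ and have sum at least $L$, so
\[
|J|\ge L/s>2,\qquad\Sigma(J)\ge L(1-s)\ge(3.57-5.13g)(1-2.07g).
\]
By (C2), $m_j\ge1$ on $J$. If $d=1$, the error is at least
$9g^2+3(1-2.07g)^2>1$. So $d\ge2$.

Suppose $g\le\frac16$. Then $s\le0.345$ and $|J|\ge8$. By the error bound, all
indices of $J$ are mixed, so $d\ge4$. The three indices of weight $t>0.327$ are then
mixed as well. Together with $J$ they have $\Sigma>1.77+0.66$, contradicting (d).

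Suppose $\frac16<g<\frac13$. Then the nine weights $1-g$ form an active block, so
$d\ge4$. Since $d(1-s)>1$, all indices of $J$ are mixed. The block together with $J$
has
\[
\Sigma\ge9g(1-g)+(3.57-5.13g)(1-2.07g)>3.57-3.52g>2.39,
\]
again contradicting (d). This completes the proof of
Proposition~\ref{prop:complete}.\qed

\end{document}
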